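\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Null controllability of subordinate heat equations]
{Null controllability of subordinate heat equations and the M\"untz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interior null controllability of $\partial_tu+\phi(-\Delta)u=\1_\omega f$, where $\phi$ is the Laplace exponent of a subordinator. For a class of complete Bernstein functions containing the standard examples, we show on every bounded smooth domain that the equation is null controllable if and only if $\int_1^\infty\phi(r^2)^{-1}dr<\infty$. The necessity holds on every Riemannian manifold. We then show that this M\"untz condition is not necessary in general: a Laplace exponent $\phi$ is comparable to one that gives null controllability in arbitrarily short time if and only if $\phi(\lambda)/\sqrt\lambda\to\infty$. There are also exponents comparable to $\sqrt\lambda$ whose minimal control time is finite and positive.
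\end{abstract}

\maketitle

\section{Introduction}

A diffusion equation is null controllable if every initial state can be brought to rest by a source acting on a prescribed part of the space. The heat equation on a bounded smooth domain has this property for any open control region and any positive time \cite{LR}. The proof weighs the cost of observing a high frequency against the speed at which that frequency decays. This leads to the question of how far the dissipation can be weakened before the property is lost.

This paper treats that question for generators of subordinate killed Brownian motions. We first describe the results in the simplest setting. Let $D\subset\R^d$, $d\ge1$, be a bounded connected open set with smooth boundary, and let $A=-\Delta|_D$ be the Dirichlet Laplacian. Let $\omega$ be a non-empty open subset of $D$ which is not dense in $D$. Given the Laplace exponent $\phi$ of a subordinator, consider
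\begin{equation}\label{e:eq}
\partial_tu+\phi(A)u=\1_\omega f,\qquad u(0)=u_0 .
\end{equation}
We call \eqref{e:eq} \emph{null controllable in time $T$} if for every $u_0\in L^2(D)$ there is $f\in L^2((0,T)\times D)$ such that $u(T)=0$. The infimum of such times is denoted by $T_*(\phi)\in[0,\infty]$.

For $\phi(\lambda)=\lambda^s$ with $s>1/2$, one has $T_*(\phi)=0$ by \cite{MZ, Mi06}. Logarithmic refinements of the underlying argument are given in \cite{DM}. If $D$ is an interval and the control is a single function of time, M\"untz's theorem shows that $\sum_n1/\phi(n^2)<\infty$ is necessary, see \cite{MZ}. Equivalently,
\begin{equation}\label{e:M}
\int_1^\infty\frac{dr}{\phi(r^2)}<\infty .
\end{equation}
That argument does not apply to controls which depend freely on the space variable. For these, the failure of null controllability was proved in \cite{Ko17} for $s=1/2$ on the circle, using Runge's theorem, and in \cite{Ko20} for $s<1/2$ on tori and Euclidean spaces, using coherent states. See \cite{AK} for more general weakly dissipative Fourier multipliers.

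Two questions remain. Is \eqref{e:M} the exact threshold on a general domain, where Fourier analysis is not available? And is it the threshold for every $\phi$, as it is for scalar controls? To our knowledge neither has been answered. We show that the first answer is yes under a regularity condition {\bf (Arg)} on $\phi$, and that the second answer is no.

Condition {\bf (Arg)} is stated in Section \ref{s:phi}. It holds for stable, relativistic and gamma subordinators, and for logarithmic perturbations of $\sqrt\lambda$. The exponents that violate the test are sums $\sum_ja_j\lambda/(\lambda+b_j)$ with widely separated terms. We call them \emph{lacunary}, see Definition \ref{d:lac}. Put
\begin{equation}\label{e:eps}
\eps_\phi(\lambda):=\sup_{s\ge\lambda}\frac{\sqrt s}{\phi(s)},\qquad
\eps_\phi:=\limsup_{s\to\infty}\frac{\sqrt s}{\phi(s)}\in[0,\infty].
\end{equation}
We write $f\simeq g$ if $f/g$ stays between two positive constants.

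\begin{thm}\label{t:main}
(1) Let $\phi$ be a complete Bernstein function satisfying {\bf (Arg)}. Then $T_*(\phi)=0$ if \eqref{e:M} holds, and $T_*(\phi)=\infty$ otherwise.

\noindent(2) There are $c_1,c_2>0$, depending only on $D$ and $\omega$, such that for every lacunary $\phi$,
$$
c_1\eps_\phi\le T_*(\phi)\le c_2\eps_\phi .
$$
The lower bound holds for every Laplace exponent.

\noindent(3) Let $\phi$ be any Laplace exponent. There is a complete Bernstein function $\widetilde\phi\simeq\phi$ on $[1,\infty)$ with $T_*(\widetilde\phi)=0$ if and only if $\eps_\phi=0$. There is one with $T_*(\widetilde\phi)<\infty$ if and only if $\eps_\phi<\infty$.
\end{thm}

\begin{remark}\label{r:main}
(1) The sufficiency of \eqref{e:M} is the Lebeau--Robbiano method with suitably chosen time steps, and it needs no regularity of $\phi$. The main points of the theorem are the necessity in (1) and the upper bound in (2).

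\noindent(2) The necessity in (1) holds on every connected Riemannian manifold, and in a stronger form. If \eqref{e:M} fails, no non-zero state supported at a positive distance from $\omega$ can be brought to rest.

\noindent(3) By (1) and (3), null controllability is not determined by the size of $\phi$, and it is not monotone in $\phi$. Part (3) identifies the orders of growth that are compatible with it. We do not obtain a criterion for an individual exponent which is neither lacunary nor satisfies {\bf (Arg)}.
\end{remark}

Both main arguments depend on the sign of $\Re\phi(z)$ for complex $z$. Where it is positive, a null control produces a holomorphic function that decays exponentially, because waves travel at finite speed. If this region is large, the function must vanish. Where the sign is negative and $\phi$ is lacunary, observing the solution on $\omega$ amounts to observing the resolvent $(A-z)^{-1}$. From these resolvents we reconstruct, up to harmless factors, the semigroup of a second subordinator whose exponent does satisfy \eqref{e:M}.

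Section \ref{s:phi} contains the facts about Laplace exponents, including the construction of the second subordinator. In Section \ref{s:setup} we introduce the geometric setting and the version of the Lebeau--Robbiano iteration that we use. Necessary conditions are proved in Section \ref{s:nec}. Sufficient conditions are proved in Section \ref{s:suf}, which ends with the proof of Theorem \ref{t:main}. Section \ref{s:ex} gives examples.

\smallskip
{\bf Notations}: Positive constants $c,c_1,c_2,\dots$ are numbered separately in each proof. We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a_\pm=(\pm a)\vee0$. The open right half-plane is $\HH$, and $\|\cdot\|$ is the norm of $L^2(D)$ or of an operator on it.

\section{Estimates on Laplace exponents of subordinators}\label{s:phi}

By a Laplace exponent we mean a non-zero function
$$
\phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda s})\,\nu(ds),\qquad b\ge0,\quad\int_0^\infty(1\wedge s)\,\nu(ds)<\infty .
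$$
It is increasing and concave, so $\phi(R\lambda)\le R\phi(\lambda)$ for $R\ge1$. It extends holomorphically to $\HH$, with $\Re\phi\ge0$ there.

\subsection{Complete Bernstein functions}
The exponent $\phi$ is a complete Bernstein function if
\begin{equation}\label{e:stj}
\phi(z)=bz+\int_0^\infty\frac z{z+t}\,\sigma(dt)
\end{equation}
for a measure $\sigma$ on $(0,\infty)$. It is then holomorphic on $\CC\setminus(-\infty,0]$. By \cite[Theorem 6.10]{SSV} there is a measurable $\eta:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{e:exp}
\phi(z)=\phi(1)\exp\int_0^\infty\Big(\frac1{1+t}-\frac1{z+t}\Big)\eta(t)\,dt .
\end{equation}
Here $\pi\eta(t)=\arg\phi(-t+i0)$ a.e., and $\eta\equiv s$ corresponds to $z^s$. Our regularity condition restricts the oscillation of $\eta$ around $1/2$.

\smallskip
\noindent{\bf (Arg)} At least one of the two integrals $\int_1^\infty(\eta(t)-\frac12)_\pm\,t^{-1}dt$ is finite.
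\smallskip

Define $\phi^\sharp$ by \eqref{e:exp} with $\eta\vee\frac12$ in place of $\eta$. Comparing exponents, we get for $\lambda\ge1$
$$
\log\frac{\phi^\sharp(\lambda)}{\phi(\lambda)}\le\int_0^\infty\frac{(\eta(t)-\frac12)_-}{1+t}\,dt,\qquad
\log\frac{\phi^\sharp(\lambda)}{\phi(1)\sqrt\lambda}\le\int_0^\infty\frac{(\eta(t)-\frac12)_+}{1+t}\,dt .
$$
Hence, if {\bf (Arg)} holds and \eqref{e:M} fails, then
\begin{equation}\label{e:div}
\int_1^\infty\frac{dr}{\phi^\sharp(r^2)}=\infty .
\end{equation}

The next lemma is related to results on inverse exponents in fluctuation theory, cf.\ \cite{Ro}. We give a direct proof.

\begin{lemma}\label{l:inv}
The inverse of the function $r\mapsto\phi^\sharp(r^2)$ on $(0,\infty)$ extends to a holomorphic map $m:\HH\to\HH$, and $\Re\phi(m(w)^2)\ge0$ for all $w\in\HH$.
\end{lemma}
\pf The function $z/\phi^\sharp(z)$ has the form \eqref{e:exp} with density $1-(\eta\vee\frac12)\le\frac12$. So its argument lies in $(-\pi/2,\pi/2)$. For $w\in\HH$, the map
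$$
\Lambda_w(\mu):=\sqrt w\,\sqrt{\mu^2/\phi^\sharp(\mu^2)}
$$
therefore sends $\HH$ into the sector $\{|\arg\mu|<\alpha\}$, where $\alpha=\pi/4+|\arg w|/2<\pi/2$. At $re^{i\theta}$, the hyperbolic densities of this sector and of $\HH$ are
$$
\frac{\pi}{2\alpha r\cos(\pi\theta/(2\alpha))}\qquad\text{and}\qquad\frac1{r\cos\theta}.
$$
By the Schwarz--Pick lemma, $\Lambda_w$ contracts the hyperbolic metric of $\HH$ by the factor $2\alpha/\pi<1$. Thus $\Lambda_w^n(1)$ converges, locally uniformly in $w$, to a fixed point $m(w)$. The function $m$ is holomorphic, it is positive on $(0,\infty)$, and $\phi^\sharp(m(w)^2)=w$. Finally, \eqref{e:exp} gives $|\arg\phi(z)|\le|\arg\phi^\sharp(z)|<\pi$. For $z=m(w)^2$ the middle term equals $|\arg w|<\pi/2$. \qed

\begin{lemma}\label{l:uniq}
Assume \eqref{e:div}. Let $G$ be holomorphic on $\{\Re w>1\}$, and suppose that
$|G(w)|\le c|w|^Ne^{-\delta|\Im m(w)|}$ there for some $c,N,\delta>0$. Then $G\equiv0$.
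\end{lemma}
\pf Suppose not. Transfer all functions to the unit disc by $w=2/(1-\zeta)$. The circular means of $\log|w^{-N}G(w)|$ increase with the radius, so the circular means of $|\Im m|$ are bounded. The function $\Re m$ is positive and harmonic, so its means are constant. Hence $m$ belongs to the Hardy space $H^1$. By the Fej\'er--Riesz inequality \cite[Theorem 3.13]{Du}, it is integrable along the radius $[0,1)$. This means that $\int_2^\infty m(\tau)\tau^{-2}d\tau<\infty$. But
$$
\int_{m(2)}^\infty\frac{dr}{\phi^\sharp(r^2)}=\int_{m(2)}^\infty\int_{\phi^\sharp(r^2)}^\infty\frac{d\tau}{\tau^2}\,dr\le\int_2^\infty\frac{m(\tau)}{\tau^2}\,d\tau ,
$$
which contradicts \eqref{e:div}. \qed

\subsection{Lacunary exponents}
Fix $M:=e^{360}$. We have not tried to optimize this value.

\begin{defn}\label{d:lac}
A Laplace exponent is \emph{lacunary} if
$$
\phi(\lambda)=\sum_{j=0}^\infty\frac{a_j\lambda}{\lambda+b_j},
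$$
where $a_j,b_j>0$ and, with $\gamma_j:=a_j/b_j$, one has $a_{j+1}\ge Ma_j$ and $\gamma_j\ge M\gamma_{j+1}$ for all $j\ge0$.
\end{defn}

Such a $\phi$ is a complete Bernstein function and is meromorphic on $\CC$. Put $a_{-1}:=a_0/M$ and $p_j:=a_{j-1}/\gamma_j$. Then $Mp_j\le b_j\le p_{j+1}/M$. The terms of the series with index below $j$ add up to at most $2a_{j-1}$, and those with index above $j$ to at most $2\gamma_{j+1}\lambda$. Therefore
\begin{equation}\label{e:size}
\tfrac12(a_j\wedge\gamma_j\lambda)\le\phi(\lambda)\le5(a_j\wedge\gamma_j\lambda),\qquad\lambda\in I_j:=[p_j,p_{j+1}].
\end{equation}

The following is the standard discretization of a concave function, see \cite{BK}.

\begin{lemma}\label{l:disc}
Every unbounded Laplace exponent $\phi$ with $b=0$ is comparable on $[1,\infty)$ to a lacunary one.
\end{lemma}
\pf Let $b_0=1$. Let $b_{j+1}$ be the least $\lambda>b_j$ such that
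$$
\phi(\lambda)\ge M\phi(b_j)\qquad\text{and}\qquad \phi(\lambda)/\lambda\le\phi(b_j)/(Mb_j).
$$
Put $a_j=\phi(b_j)$. These sequences satisfy Definition \ref{d:lac}. For each $j$, either $a_{j+1}=Ma_j$ or $\gamma_j=M\gamma_{j+1}$. Hence for $\lambda\in[b_j,b_{j+1}]$,
$$
a_j\vee\gamma_{j+1}\lambda\le\phi(\lambda)\le a_{j+1}\wedge\gamma_j\lambda\le M(a_j\vee\gamma_{j+1}\lambda).
$$
By \eqref{e:size}, the lacunary exponent is also comparable to $a_j\vee\gamma_{j+1}\lambda$ on this interval. \qed

In the rest of this section $\phi$ is lacunary. Consider the discs
$$
B_j:=\{z\in\CC:|z+b_j/4|\le b_j/4-10p_j\},\qquad j\ge0 .
$$
On $B_j$ we have $10p_j\le-\Re z\le|z|\le b_j/2$, so the discs are disjoint. The point $-b_j/8$ is interior to $B_j$.

\begin{lemma}\label{l:holes}
If $z\in B_j$, then $\Re\phi(z)\le-a_{-1}$, and $|z+b_i|\ge b_i/2$ for all $i\ge0$.
\end{lemma}
\pf Let $x=-\Re z$. For $i\ge j$ we have $|z|^2\le b_ix/2$ and $b_i/2\le|z+b_i|\le b_i$. Hence
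$$
\Re\frac{a_iz}{z+b_i}=a_i\,\frac{|z|^2-b_ix}{|z+b_i|^2}\le-\frac{\gamma_ix}2 .
$$
For $i<j$ we have $|z|\ge2b_i$, so $|z+b_i|\ge b_i$ and $|z/(z+b_i)|\le2$. Since $\gamma_jx\ge10a_{j-1}$, it follows that $\Re\phi(z)\le4a_{j-1}-5a_{j-1}\le-a_{-1}$. \qed

We now introduce the second subordinator, a sum of independent gamma subordinators. For $j\ge1$ let $L_j:=\log(\gamma_{j-1}/\gamma_j)=\log(p_j/b_{j-1})\ge360$. Put $\theta_0:=1$ and $\theta_j:=\theta_{j-1}L_j/180$. Then
\begin{equation}\label{e:theta}
\theta_j\ge2\theta_{j-1},\qquad\theta_j\gamma_j\le\theta_{j-1}\gamma_{j-1}/9 .
\end{equation}
Consequently
$$
h(\lambda):=\sum_{j=0}^\infty h_j(\lambda),\qquad h_j(\lambda):=\theta_ja_j\log(1+8\lambda/b_j),
$$
is finite and is a Laplace exponent. The function $e^{-th}$ is not single-valued outside the discs, so we round its exponents. For $t\in(0,1]$ and $J\ge0$, let
$$
R_{t,J}(z):=(1+8z/b_0)^{-2}\prod_{j=0}^J(1+8z/b_j)^{-\lceil t\theta_ja_j\rceil}.
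$$
On $[0,\infty)$ these functions decrease to a limit $R_t$ as $J\to\infty$. Since $b_j\ge M^{2j}b_0$,
\begin{equation}\label{e:R}
e^{-c\log^2(2+\lambda)}e^{-th(\lambda)}\le R_t(\lambda)\le e^{-th(\lambda)},\qquad\lambda\ge0,
\end{equation}
with $c$ independent of $t$.

\begin{lemma}\label{l:filter}
There is $C>0$ such that $\sum_{j=0}^J\int_{\partial B_j}|R_{t,J}(z)|\,|dz|\le C$ for all $t\in(0,1]$ and $J\ge0$.
\end{lemma}
\pf Fix $j\le J$ and $z\in\partial B_j$. Write $x=-\Re z$, $r=10p_j$ and $\ell_i=\log|1+8z/b_i|$.

For $i>j$ we have $\ell_i\ge\log(1-8x/b_i)\ge-16x/b_i$. For $i<j$ we have $\ell_i\ge\log(p_j/b_i)\ge0$, and in particular $\ell_{j-1}\ge L_j$.

For $i=j$, the equation of the circle is $|z|^2=b_j(x-r)/2+r^2$. It gives
$$
|1+8z/b_j|^2\ge1+y,\qquad y:=16(x-2r)/b_j\in[-1/2,8].
$$
Now $\frac12\log(1+y)\ge y/8$ on $[0,8]$, and $\frac12\log(1+y)\ge y$ on $[-1/2,0]$. Since $x\ge r$, in both cases $\ell_j\ge(2x-18r)/b_j$. That is, $a_j\ell_j\ge2\gamma_jx-180a_{j-1}$.

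For $j\ge1$, these bounds, the definition of $\theta_j$ and \eqref{e:theta} yield
$$
\sum_{i=0}^J\theta_ia_i\ell_i\ge a_{j-1}(\theta_{j-1}L_j-180\theta_j)+x\Big(2\theta_j\gamma_j-16\sum_{i>j}\theta_i\gamma_i\Big)\ge0 .
$$
For $j=0$ the sum is at least $-180a_{-1}$. The same bounds show that $\sum_i(\ell_i)_-\le1$, so rounding the exponents costs at most a factor $e$. The first factor of $R_{t,J}$ now gives $|R_{t,J}(z)|\le c_1|z|^{-2}$, with $c_1$ independent of $j$, $J$ and $t$. Finally, $\int_{\partial B_j}|z|^{-2}|dz|\le\pi/(10p_j)$, which is summable in $j$. \qed

The next lemma shows that $h$ satisfies \eqref{e:M} whenever $\eps_\phi<\infty$.

\begin{lemma}\label{l:h}
There is an absolute constant $C_0$ such that
$$
h(\lambda)\int_{\sqrt\lambda}^\infty\frac{dr}{h(r^2)}\le C_0\,\eps_\phi(\lambda)\,\phi(\lambda),\qquad\lambda\ge p_1 .
$$
\end{lemma}
\pf All constants in this proof are absolute. We first show that $h\simeq h_j$ on $I_j$ for $j\ge1$. Let $\lambda\in I_j$. By concavity,
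$$
h_j(\lambda)\ge\lambda h_j(p_{j+1})/p_{j+1}\ge180\,\theta_{j+1}\gamma_{j+1}\lambda .
$$
On the other hand, $\sum_{i>j}h_i(\lambda)\le9\theta_{j+1}\gamma_{j+1}\lambda$ by \eqref{e:theta}.

For $i<j$ the ratio $h_i/h_j$ is non-increasing, because $y\mapsto\log(1+R(e^y-1))$ is concave and vanishes at $0$ when $R\ge1$. So it suffices to compare these terms at $\lambda=p_j$, where $h_j(p_j)\ge\theta_ja_{j-1}$. We have $p_j/b_i=(a_{j-1}/a_i)(\gamma_i/\gamma_j)$, and $\theta_iL_l\le180\theta_j$ for $i<l\le j$. Hence
$$
\sum_{i<j}h_i(p_j)\le\theta_j\sum_{i<j}a_i\Big(\log\frac{a_{j-1}}{a_i}+360(j-i)\Big)\le c_1\theta_ja_{j-1}.
$$
This proves that $h\simeq h_j$ on $I_j$.

By \eqref{e:size}, it follows that $h(\lambda)/\phi(\lambda)\simeq\theta_j\log(e+\lambda/b_j)$ on $I_j$. The right side increases on $I_j$ and lies between $\theta_j$ and $360\theta_{j+1}$. Therefore
\begin{equation}\label{e:ratio}
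\frac{h(s)}{\phi(s)}\ge c_2\,2^{i-j}\,\frac{h(\lambda)}{\phi(\lambda)}\qquad\text{if }\lambda\in I_j,\ s\in I_i,\ s\ge\lambda .
\end{equation}

Next, we integrate $1/\phi(r^2)$ over $\{r>0:r^2\in I_i,\ r^2\ge\lambda\}$, using \eqref{e:size}. If the part $r^2\le b_i$ is non-empty and starts at $r_0$, it contributes at most $2/(\gamma_ir_0)\le10r_0/\phi(r_0^2)$. The part $r^2\ge b_i$ contributes at most $2\sqrt{p_{i+1}}/a_i\le10\sqrt{p_{i+1}}/\phi(p_{i+1})$. So the integral is at most $20\eps_\phi(\lambda)$. Combining this with \eqref{e:ratio} and summing over $i\ge j$ proves the lemma. \qed

\section{Setup and main assumptions}\label{s:setup}

From now on $D$ is a connected smooth Riemannian manifold, not necessarily complete, with distance $\rho$. The operator $A$ is the Dirichlet Laplacian, that is, the Friedrichs extension of $-\Delta$ from $C_c^\infty(D)$. This covers closed manifolds and all connected open subsets of $\R^d$. The control set $\omega\subset D$ is a Borel set of positive measure. We write $\Pi_\mu:=\1_{[0,\mu^2]}(A)$.

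The solution of \eqref{e:eq} satisfies
$$
u(T)=e^{-T\phi(A)}u_0+\int_0^Te^{-t\phi(A)}\1_\omega f(T-t)\,dt .
$$
By duality \cite{DR}, null controllability in time $T$ is equivalent to the existence of $C>0$ such that
\begin{equation}\label{e:obs}
\|e^{-T\phi(A)}v\|\le C\,\mathcal O_T(v),\qquad\mathcal O_T(v):=\Big(\int_0^T\|\1_\omega e^{-t\phi(A)}v\|^2dt\Big)^{1/2},
\end{equation}
for all $v\in L^2(D)$.

The Davies--Gaffney inequality holds on every such manifold \cite[Chapter 12]{Gr}. By \cite{Si}, it implies finite propagation speed: for Borel sets $F_1,F_2\subset D$,
\begin{equation}\label{e:fs}
\1_{F_1}\cos(t\sqrt A)\1_{F_2}=0\qquad\text{if }|t|<\rho(F_1,F_2).
\end{equation}
For $\Re k>0$ we have $(A+k^2)^{-1}=k^{-1}\int_0^\infty e^{-kt}\cos(t\sqrt A)\,dt$. Taking $k=\pm i\mu$, we obtain
\begin{equation}\label{e:res}
\|\1_{F_1}(A-\mu^2)^{-1}\1_{F_2}\|\le\frac{e^{-\rho(F_1,F_2)|\Im\mu|}}{|\mu|\,|\Im\mu|},\qquad\mu\in\CC\setminus\R .
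\end{equation}

For the positive results we need a spectral inequality on a Borel set $U\subset D$.

\smallskip
\noindent{\bf (SI-$U$)} There is $\kappa>0$ such that $\|\Pi_\mu v\|\le e^{\kappa\mu}\|\1_U\Pi_\mu v\|$ for all $\mu\ge1$ and $v\in L^2(D)$.

\begin{example}\label{ex:SI}
(a) Let $D$ be a closed manifold or the interior of a compact manifold with smooth boundary. Then $A$ has compact resolvent, and {\bf (SI-$U$)} holds for every non-empty open set $U$, see \cite{LR, LZ, JL}.

\noindent(b) Let $D=\R^d$, and suppose that $U$ occupies at least a fixed proportion of every cube of some fixed size. Then {\bf (SI-$U$)} holds by \cite{Kov}.
\end{example}

The next lemma is the Lebeau--Robbiano iteration in the direct form of \cite{Mi10}. We state it for multipliers that only approximate a semigroup.

\begin{lemma}\label{l:LR}
Assume {\bf (SI-$U$)} and put $K:=2\kappa+6$. Let $h$ be a Laplace exponent satisfying \eqref{e:M}, and set
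\begin{equation}\label{e:tk}
t_k:=K\sum_{i\ge k}\frac{2^i}{h(4^i)}\le4K\int_{2^k}^\infty\frac{dr}{h(r^2)} .
\end{equation}
Let $c\in(0,1]$, and let $g_k$, $k\ge k_0\ge0$, be Borel functions with
$$
c\,e^{-\sqrt\lambda}e^{-t_kh(\lambda)}\le g_k(\lambda)\le e^{-t_kh(\lambda)},\qquad\lambda\ge0 .
$$
Then there is $k_1=k_1(k_0,c)$ such that for all $k\ge k_1$ and $v\in L^2(D)$,
$$
\|e^{-t_kh(A)}v\|\le e^{K2^k}\sup_{i\ge k_0}\|\1_Ug_i(A)v\| .
$$
\end{lemma}
\pf The inequality in \eqref{e:tk} holds because $h(r^2)\le4h(4^i)$ on $[2^i,2^{i+1}]$. Let $N$ be the supremum in the statement. Put $y_k=\|e^{-t_kh(A)}v\|$ and $\mu=2^k$. Since $(t_k-t_{k+1})h(\mu^2)=K\mu$, both $(I-\Pi_\mu)e^{-t_kh(A)}v$ and $(I-\Pi_\mu)g_k(A)v$ have norm at most $e^{-K\mu}y_{k+1}$. By {\bf (SI-$U$)},
$$
\|\Pi_\mu e^{-t_kh(A)}v\|\le c^{-1}e^{\mu}\|\Pi_\mu g_k(A)v\|\le c^{-1}e^{(\kappa+1)\mu}\big(N+e^{-K\mu}y_{k+1}\big).
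$$
Choose $k_1\ge k_0$ with $\exp(2^{k_1})\ge2/c$. For $k\ge k_1$ we get $y_k\le e^{(\kappa+2)\mu}(N+e^{-K\mu}y_{k+1})$. So $Y_k:=e^{-(\kappa+3)2^k}y_k$ satisfies $Y_k\le e^{-2^k}N+Y_{k+1}$. Also $Y_k\to0$, because $y_k\le\|v\|$. Summing gives $Y_k\le N$. \qed

\section{Necessary conditions for null controllability}\label{s:nec}

No assumption on the geometry of $D$ or on the spectrum of $A$ is made in this section.

\begin{thm}\label{t:neg}
Let $\phi$ be a complete Bernstein function satisfying \eqref{e:div}. Suppose that $u_0\in L^2(D)$ vanishes outside a closed set $S$ with $\rho(S,\omega)>0$. If the solution of \eqref{e:eq} satisfies $u(T)=0$ for some $T>0$ and $f\in L^2((0,T)\times D)$, then $u_0=0$.
\end{thm}
\pf We may assume that $S\ne\emptyset$. For $z\in\CC\setminus(-\infty,0]$ and $\lambda\ge0$, let
$$
k_t(z,\lambda):=\frac{e^{-t\phi(z)}-e^{-t\phi(\lambda)}}{\lambda-z},
$$
extended by continuity to $z=\lambda$. This function is holomorphic in $z$. Moreover, $(1+\lambda)k_t(z,\lambda)$ is bounded in $\lambda\ge0$ and $t\in[0,T]$, locally uniformly in $z$. Define
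\begin{align*}
F(z)&:=e^{-T\phi(z)}u_0+\int_0^Te^{-t\phi(z)}\1_\omega f(T-t)\,dt,\\
v(z)&:=k_T(z,A)u_0+\int_0^Tk_t(z,A)\1_\omega f(T-t)\,dt .
\end{align*}
Both are holomorphic on the whole slit plane, and $v(z)$ lies in the domain of $A$. The function $F(z)$ vanishes outside $S\cup\omega$, and
\begin{equation}\label{e:vF}
(A-z)v(z)=F(z)-u(T)=F(z).
\end{equation}

Let $\delta=\rho(S,\omega)/5$ and $W=\{x\in D:\delta<\rho(x,S)<4\delta\}$. We claim that $v(z)=0$ on $W$ for every $z$. Fix $g\in L^2(D)$ vanishing outside $W$, and let
$$
G(w):=\langle v(m(w)^2),g\rangle,\qquad\Re w>1,
$$
where $m$ is the map from Lemma \ref{l:inv}. Write $m=m(w)$ and $z=m^2$. Then $\Re\phi(z)\ge0$, so $\|F(z)\|\le c_1$. If $|\Im m|\ge1$, then \eqref{e:vF} and \eqref{e:res} give
\begin{equation}\label{e:Gdecay}
|G(w)|\le c_2e^{-\delta|\Im m(w)|}.
\end{equation}

For the remaining $w$ a polynomial bound is enough. We have $|e^{-t\phi(z)}-e^{-t\phi(\lambda)}|\le T|\phi(z)-\phi(\lambda)|$ for $t\le T$, and $|z+s|\ge(|z|+s)\Re m/|m|$ for $s>0$. Hence by \eqref{e:stj},
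$$
|k_t(z,\lambda)|\le T\Big(b+\int_0^\infty\frac{\sigma(ds)}{|z+s|}\Big)\le T\,\frac{|m|}{\Re m}\,\frac{\phi(|z|)}{|z|}.
$$
Since $m$ maps $\HH$ into itself, the Schwarz--Pick lemma gives $c_3|w|^{-2}\le\Re m\le|m|\le c_4|w|^2$ for $\Re w>1$. So $|G(w)|\le c_5|w|^N$ for some $N$. Together with \eqref{e:Gdecay}, this verifies the hypothesis of Lemma \ref{l:uniq}, and $G\equiv0$. The map $m$ is not constant, so the claim follows from the identity theorem.

Let $\chi:=1\wedge(3-\rho(\cdot,S)/\delta)_+$. This Lipschitz function equals $1$ on $S$ and $0$ on $\omega$. Its gradient vanishes outside $W$, while $v(z)$ and $\nabla v(z)$ vanish on $W$. Thus
$\langle\nabla(\chi v(z)),\nabla\varphi\rangle=\langle\nabla v(z),\nabla(\chi\varphi)\rangle$ for all $\varphi\in H_0^1(D)$. By \eqref{e:vF},
$$
(A-z)(\chi v(z))=\chi F(z)=e^{-T\phi(z)}u_0 .
$$
So $(A-z)^{-1}u_0=e^{T\phi(z)}\chi v(z)$ extends holomorphically across $(0,\infty)$. By Stone's formula, the spectral measure of $u_0$ does not charge $(0,\infty)$. Hence $Au_0=0$, and $u_0$ is constant. It vanishes on $\omega$, so $u_0=0$. \qed

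The following weaker condition is necessary for every subordinator. The wave packets in its proof play the role of the coherent states in \cite{Ko20}.

\begin{prop}\label{p:time}
Let $\phi$ be a Laplace exponent, and let $V\subset D$ be a non-empty open set with $\delta:=\rho(V,\omega)>0$. Then $T_*(\phi)\ge\delta\eps_\phi/5$.
\end{prop}
\pf Suppose that \eqref{e:obs} holds. The distance $\psi$ from a point of $V$ is smooth on a punctured neighbourhood of that point, with $|\nabla\psi|=1$. Take $\chi\in C_c^\infty(V)$ supported in this neighbourhood, with $\|\chi\|=1$. For $\mu\ge1$, the function $g=\chi e^{i\mu\psi}$ satisfies $\|(A-\mu^2)g\|\le c_1\mu$. So at least $3/4$ of its spectral measure lies in $J=\{|\lambda-\mu^2|\le2c_1\mu\}$. For large $\mu$, put
$$
n:=\lfloor\delta\mu/10\rfloor,\qquad P(z):=\big(z\mu^{-2}e^{1-z/\mu^2}\big)^n,\qquad v:=P(A)g .
$$
Then $P\ge1/2$ on $J$, so $\|e^{-T\phi(A)}v\|\ge\frac14\exp(-T\phi(\mu^2+2c_1\mu))$.

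By Cauchy's formula,
$$
e^{-t\phi(A)}v=\frac1{2\pi i}\int_\Gamma e^{-t\phi(z)}P(z)(z-A)^{-1}g\,dz,
$$
where $\Gamma$ is the boundary of $\{|\arg z|<\pi/3\}$. At $z=\mu^2re^{\pm i\pi/3}$ we have $|P(z)|=(re^{1-r/2})^n$. Also, by \eqref{e:res}, $\|\1_\omega(z-A)^{-1}g\|\le2|z|^{-1}e^{-5n\sqrt r}$. Since $re^{1-5\sqrt r}\le e^{-2}$ for $r>0$,
$$
\|\1_\omega e^{-t\phi(A)}v\|\le\int_0^\infty\big(re^{1-5\sqrt r}\big)^n\,\frac{dr}r\le c_2e^{-2n},\qquad t\ge0 .
$$
Now \eqref{e:obs} gives $T\phi(\mu^2+2c_1\mu)\ge\delta\mu/5-c_3$. Divide by $\mu$ and let $\mu\to\infty$. \qed

\section{Sufficient conditions for null controllability}\label{s:suf}

\subsection{The M\"untz condition}

\begin{prop}\label{p:dini}
Assume {\bf (SI-$\omega$)}. If a Laplace exponent $\phi$ satisfies \eqref{e:M}, then $T_*(\phi)=0$.
\end{prop}
\pf Fix $T>0$. In Lemma \ref{l:LR} take $U=\omega$, $h=\phi$ and
$$
g_k(\lambda):=\frac2T\int_{t_k}^{t_k+T/2}e^{-t\phi(\lambda)}dt,
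$$
for all $k$ with $t_k\le T/2$. Then $(1+T\phi/2)^{-1}e^{-t_k\phi}\le g_k\le e^{-t_k\phi}$. Since $\phi(\lambda)\le\phi(1)(1+\lambda)$, the lemma applies. Moreover, $\|\1_\omega g_k(A)v\|\le\sqrt{2/T}\,\mathcal O_T(v)$. This gives \eqref{e:obs}. \qed

\subsection{Lacunary exponents}
In this subsection $\phi$ is lacunary, and $U$ is a Borel subset of $\omega$ with $\rho(U,D\setminus\omega)>0$. We first observe over an infinite time interval, using
$$
\mathcal O(v):=\int_0^\infty e^{-a_{-1}t}\|\1_\omega e^{-t\phi(A)}v\|\,dt .
$$

\begin{lemma}\label{l:resobs}
There are $c>0$ and a continuous function $E$ with $c\exp(-\lambda^{1/4})\le E(\lambda)\le1$ on $[0,\infty)$, such that
$$
\|\1_UE(A)(A-z)^{-1}v\|\le4\gamma_0\,\mathcal O(v),\qquad z\in\bigcup_{j\ge0}B_j,\quad v\in L^2(D).
$$
\end{lemma}
\pf Fix $0<\delta<\rho(U,D\setminus\omega)$. Let $\chi\not\equiv0$ be an even real function of Gevrey class $3/2$, supported in $[-\delta/2,\delta/2]$. Then $|\widehat\chi(\xi)|\le c_1e^{-\sqrt{|\xi|}}$ on $\R$. Define
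$$
Q(\mu):=\int_\R\widehat\chi(\mu-\xi)^2e^{-\sqrt{|\xi|}}\,d\xi .
$$
This is an even entire function of exponential type at most $\delta$. By subadditivity of the square root, $Q(\mu)\simeq e^{-\sqrt{|\mu|}}$ on $\R$. Set
$$
E(\mu^2):=c_2\,Q(\mu)\prod_{i\ge0}(1+\mu^2/b_i).
$$
The product is bounded by $\exp(c_3\log^2(2+|\mu|))$ on $\CC$. So $E$ has the stated bounds if $c_2$ is small enough.

Let $E_i(\lambda):=E(\lambda)/(1+\lambda/b_i)$. Then $0\le E_i\le1$ on $[0,\infty)$. The function $\mu\mapsto E_i(\mu^2)$ is still even and entire of type at most $\delta$, and it belongs to $L^2(\R)$. By the Paley--Wiener theorem,
$E_i(A)=\int_0^\delta q_i(t)\cos(t\sqrt A)\,dt$ for some $q_i\in L^2(0,\delta)$. Thus \eqref{e:fs} yields
\begin{equation}\label{e:local}
\1_UE_i(A)=\1_UE_i(A)\1_\omega,\qquad i\ge0 .
\end{equation}

From the series defining $\phi$,
$$
\frac{\phi(\lambda)-\phi(z)}{\lambda-z}=\sum_{i\ge0}\frac{a_i}{z+b_i}\,\frac1{1+\lambda/b_i}.
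$$
For $z\in B_j$ we have $\Re\phi(z)\le-a_{-1}$ by Lemma \ref{l:holes}. Consequently
$$
E(A)(A-z)^{-1}v=\sum_{i\ge0}\frac{a_i}{z+b_i}\,E_i(A)\int_0^\infty e^{t\phi(z)}e^{-t\phi(A)}v\,dt .
$$
By the same lemma, $\sum_ia_i/|z+b_i|\le2\sum_i\gamma_i\le4\gamma_0$. The assertion now follows from \eqref{e:local}. \qed

\begin{thm}\label{t:lac}
Assume that $A$ has compact resolvent and that {\bf (SI-$U$)} holds. Then for every lacunary $\phi$,
$$
T_*(\phi)\le8C_1\eps_\phi,\qquad\text{where }C_1:=(2\kappa+6)(1+4C_0).
$$
\end{thm}
\pf We may assume that $\eps_\phi<\infty$. Fix $T>8C_1\eps_\phi$, and let $h$ be the exponent constructed in Section \ref{s:phi}. It satisfies \eqref{e:M} by Lemma \ref{l:h}.

The rational function $R_{t,J}$ vanishes at infinity, and its poles are interior to $B_0,\dots,B_J$. Hence
$$
R_{t,J}(A)=\frac1{2\pi i}\sum_{j=0}^J\int_{\partial B_j}R_{t,J}(z)(A-z)^{-1}dz .
$$
We apply Lemmas \ref{l:resobs} and \ref{l:filter} and let $J\to\infty$. This gives
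\begin{equation}\label{e:transfer}
\|\1_UE(A)R_t(A)v\|\le c_1\mathcal O(v),\qquad0<t\le1 .
\end{equation}

By \eqref{e:R}, the functions $g_k=ER_{t_k}$ satisfy the hypothesis of Lemma \ref{l:LR} for large $k$. Using that lemma, \eqref{e:transfer}, \eqref{e:tk} and Lemma \ref{l:h}, we obtain for $k\ge k_1$
$$
\|\Pi_{2^k}v\|\le c_1\exp\big(K2^k+t_kh(4^k)\big)\mathcal O(v)\le c_1\exp\big(C_1\eps_\phi(4^k)\phi(4^k)\big)\mathcal O(v).
$$
For $\lambda>4^{k-1}$ we have $\phi(\lambda)\ge\phi(4^k)/4$. Also $\phi(4^k)\ge c_22^k$, because $\eps_\phi<\infty$. By the choice of $T$, it follows that
\begin{equation}\label{e:infty}
\|e^{-T\phi(A)/2}v\|\le\|\Pi_{2^{k_1}}v\|+\sum_{k>k_1}e^{-T\phi(4^k)/8}\|\Pi_{2^k}v\|\le c_3\mathcal O(v).
\end{equation}

It remains to discard the times $t>T$, which we do by the usual compactness argument. Suppose that there are $v_n$ with $\|e^{-T\phi(A)/2}v_n\|=1$ and $\mathcal O_T(v_n)\to0$. Along a subsequence, $e^{-T\phi(A)/2}v_n$ converges weakly to some $g$. For $t>0$ the operator $e^{-t\phi(A)}$ is compact, so $e^{-(t+T/2)\phi(A)}v_n\to e^{-t\phi(A)}g$ in norm. By \eqref{e:infty},
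$$
1\le c_3\big(\sqrt T\,\mathcal O_T(v_n)+a_{-1}^{-1}\|e^{-T\phi(A)}v_n\|\big),
$$
and therefore $g\ne0$. On the other hand, $\1_\omega e^{-t\phi(A)}g=0$ for $0<t<T/2$. By analyticity this holds for all $t>0$. Thus $\mathcal O(g)=0$, and \eqref{e:infty} forces $g=0$, a contradiction.

We conclude that $\|e^{-T\phi(A)/2}v\|\le c_4\mathcal O_T(v)$ for all $v$, which implies \eqref{e:obs}. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Choose balls $U$ and $V$ whose closures lie in $\omega$ and in $D\setminus\overline\omega$ respectively. By Example \ref{ex:SI}(a), $A$ has compact resolvent, and {\bf (SI-$U$)} and {\bf (SI-$\omega$)} hold.

(1) If \eqref{e:M} holds, apply Proposition \ref{p:dini}. Otherwise {\bf (Arg)} gives \eqref{e:div}, and by Theorem \ref{t:neg} the state $\1_V$ cannot be brought to rest.

(2) Combine Proposition \ref{p:time} with Theorem \ref{t:lac}.

(3) The conditions $\eps_\phi=0$ and $\eps_\phi<\infty$ are preserved under comparability, so they are necessary by Proposition \ref{p:time}. Conversely, let $\eps_\phi<\infty$. Then $\phi$ is unbounded. If $b>0$, take $\widetilde\phi(\lambda)=\lambda$ and use Proposition \ref{p:dini}. If $b=0$, take the lacunary exponent from Lemma \ref{l:disc} and apply (2). \qed

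The same proof gives Theorem \ref{t:main} on all the manifolds in Example \ref{ex:SI}(a). It also gives part (1) on $\R^d$, for non-dense sets $\omega$ as in Example \ref{ex:SI}(b).

\section{Examples}\label{s:ex}

In this section $D$ and $\omega$ are as in Theorem \ref{t:main}.

\begin{example}
Let $0<s<1$. For $\phi(\lambda)=\lambda^s$ we have $\eta\equiv s$. For $\phi(\lambda)=(1+\lambda)^s-1$ we have $\eta(t)=s+O(t^{-s})$ as $t\to\infty$. Both satisfy {\bf (Arg)}, and $T_*(\phi)$ equals $0$ for $s>1/2$ and $\infty$ for $s\le1/2$. For $\phi(\lambda)=\log(1+\lambda)$ we have $\eta(t)\to0$, and $T_*(\phi)=\infty$. By Theorem \ref{t:neg}, the negative statements hold on every connected Riemannian manifold, for every non-dense control set.
\end{example}

\begin{example}\label{ex:log}
Let $p,q\ge0$, and let $\beta\in(0,1]$ satisfy $(p+q)\beta\le1/2$. Put $L(\lambda)=\log(1+\lambda^\beta)$ and
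$$
\phi_{p,q}(\lambda):=\sqrt\lambda\,L(\lambda)^p\big(\log(1+L(\lambda))\big)^q .
$$
On the upper half-plane, the arguments of $L$ and of $\log(1+L)$ lie in $[0,\beta\pi]$. Hence $\phi_{p,q}$ is a complete Bernstein function by \cite[Theorem 6.2]{SSV}, and $\eta\ge1/2$. By Theorem \ref{t:main}(1), $T_*(\phi_{p,q})=0$ if $p>1$, or if $p=1$ and $q>1$. In all other cases $T_*(\phi_{p,q})=\infty$.
\end{example}

\begin{example}
By Theorem \ref{t:main}(3), there is a complete Bernstein function $\widetilde\phi\simeq\phi_{1,0}$ on $[1,\infty)$ with $T_*(\widetilde\phi)=0$, although $T_*(\phi_{1,0})=\infty$. The spectrum of $A$ is bounded away from zero, so the two subordinate processes have comparable Dirichlet forms. Applying (3) to $\phi_{0,1}$ instead, we get an exponent which is $o(\phi_{1,0})$ at infinity and still gives null controllability in every positive time.
\end{example}

\begin{example}
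The exponent
$$
\phi(\lambda)=\sum_{j=0}^\infty\frac{M^j\lambda}{\lambda+M^{2j}}
$$
is lacunary, and $\phi(\lambda)\simeq\sqrt\lambda$ on $[1,\infty)$ by \eqref{e:size}. Therefore $0<T_*(\phi)<\infty$, while $T_*(\sqrt{\,\cdot\,})=\infty$. On $D=(0,\pi)$, the eigenvalues $\phi(n^2)$ of this operator are comparable to $n$, so the sum of their reciprocals diverges. Nevertheless, the equation is null controllable from any subinterval once the time is large enough.
\end{example}

\end{document}
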